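\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\M}{\mathcal M}
\newcommand{\bm}{\mathbf m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Lie}{Lie}

\title{Spectral types and polynomial Hamiltonian structure of the Schlesinger systems}
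\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the reduction of the Schlesinger system of a given spectral type to a Hamiltonian system with exactly as many canonical variables as accessory parameters. For a fundamental spectral type, such a reduction with rational residue matrices exists if and only if the multiplicities of the exponents are coprime. In the coprime case we construct polynomial Hamiltonians with the Painlev\'e property whenever one residue has simple eigenvalues or the multiplicities satisfy a certain inequality. This covers the general Schlesinger system, the types with two exponents at every singularity, and all but finitely many types of each rank.
\end{abstract}

\section{Introduction}

The purpose of this paper is to find polynomial Hamiltonians for monodromy preserving deformations by a method that treats large classes of spectral types at once. Consider an $L\times L$ Fuchsian system
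\begin{equation}\label{eq:fuchs}
\frac{\partial\Phi}{\partial z}=\sum_{i=1}^k\frac{A_i}{z-u_i}\,\Phi,\qquad \sum_{i=1}^kA_i=0,
\end{equation}
where $u=(u_1,\dots,u_k)$ lies in the space $\U$ of distinct points of $\C$. Each $A_i$ belongs to a non-scalar semisimple conjugacy class $O_i$ with distinct eigenvalues $\xi_{i,j}$ of multiplicities $m_{i,j}$, and $\sum m_{i,j}\xi_{i,j}=0$. The tuple $\bm=(m_{i,j})$ is the {\it spectral type}. The deformations are governed by the {\it Schlesinger system}
\begin{equation}\label{eq:schl}
\frac{\partial A_i}{\partial u_j}=\frac{[A_i,A_j]}{u_i-u_j}\quad(i\ne j),\qquad
\frac{\partial A_i}{\partial u_i}=-\sum_{j\ne i}\frac{[A_i,A_j]}{u_i-u_j}.
\end{equation}
Let $\M$ be the space of irreducible tuples $(A_i)$ with sum zero, modulo conjugation. Its dimension, the number of accessory parameters, is
\[
2n=(k-2)L^2-\sum_{i,j}m_{i,j}^2+2.
\]

We call $\bm$ {\it fundamental} if $\sum_i(L-\max_jm_{i,j})\ge2L$, and we put $d=\gcd(m_{i,j})$. Additions and middle convolutions bring any non-rigid irreducible system to a fundamental type \cite{katz,osh}. They preserve $d$ and the deformation equation \cite{hf}. For this reason {\it we assume throughout that $\bm$ is fundamental}.

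The exponents are {\it generic} if $\xi_{i,j}-\xi_{i,j'}\notin\Z$ for $j\neq j'$, and if $\sum m'_{i,j}\xi_{i,j}\notin\Z$ for all integers $0\le m'_{i,j}\le m_{i,j}$ such that $\sum_jm'_{i,j}$ is independent of $i$ and lies strictly between $0$ and $L$. Generic exponents exist exactly when $d=1$, and they make every system (\ref{eq:fuchs}) irreducible.

\begin{dfn}
A {\it rational canonical form} of (\ref{eq:schl}) consists of matrices $A_i\in O_i$ with sum zero and functions $H_1,\dots,H_k$, all rational in $(q,p,u)\in\C^n\times\C^n\times\U$, with the following property: the induced map $\C^{2n}\times\U\dashrightarrow\M\times\U$ is birational and carries
\begin{equation}\label{eq:ham}
\frac{\partial q_a}{\partial u_j}=\frac{\partial H_j}{\partial p_a},\qquad
\frac{\partial p_a}{\partial u_j}=-\frac{\partial H_j}{\partial q_a}
\end{equation}
to (\ref{eq:schl}). It is a {\it polynomial form} if every $H_j$ is a polynomial in $(q,p)$ with coefficients regular on $\U$.
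\end{dfn}

Polynomial Hamiltonians for the Garnier system are due to Kimura and Okamoto \cite{ko}. Tsuda \cite{tsu} obtained them for the types
\begin{equation}\label{eq:tsuda}
(1^L),\ (1^L),\ (L-1,1),\ \dots,\ (L-1,1),
\end{equation}
and asked for the same for the general Schlesinger system, whose Hamiltonians in the coordinates of Dubrovin and Mazzocco \cite{dm} are only rational. Since then they have been found for the Sasano systems \cite{fiss}, the matrix Painlev\'e systems \cite{kaw}, and the deformable types with $2n=4$ \cite{sak} and $2n=6$ \cite{suz}; see also the table in \cite{suz26}. To our knowledge, these results proceed one type or one family at a time. Birational Darboux coordinates on orbits, and on wide classes of spaces $\M$, were constructed by Babich and Derkachov \cite{bab,bd}.

We first settle the rational problem: {\it a rational canonical form exists if $d=1$ and the exponents are generic, and never exists if $d>1$} (Theorem~\ref{thm:rat}). For the polynomial problem, let $\rho_i$ be the largest sum of some of the multiplicities $m_{i,1},m_{i,2},\dots$ that does not exceed $L/2$. Consider the two conditions
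\begin{itemize}
\item[(S)] some $O_i$ has $L$ distinct eigenvalues;
\item[(B)] $\rho_1+\dots+\rho_k\ge4\lfloor L/2\rfloor$.
\end{itemize}
Our main result is that {\it under {\rm(S)} or {\rm(B)}, if $d=1$ and the exponents are generic, there is a polynomial form with the Painlev\'e property} (Theorem~\ref{thm:main}). Condition (S) puts no further restriction on the other residues. It contains (\ref{eq:tsuda}), the Sasano types, and the general type $(1^L),\dots,(1^L)$ of Tsuda's question. Condition (B) contains the matrix Painlev\'e types and every type with $k\ge2L$. It also contains types without any simple exponent, such as $(3,2)^5$.

\begin{remark}\label{rem:open}
We expect that $d=1$ alone suffices for a polynomial form. We have not proved this. Of the fundamental types with $k\ge4$ and $2n\le6$, exactly two satisfy neither (S) nor (B), namely $42,33,33,222$ and $51,33,222,222$. Polynomial Hamiltonians for both were computed in \cite{suz}.
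\end{remark}

Section~\ref{sect:normal} reduces the construction of canonical variables to a normal form problem in linear algebra. Section~\ref{sect:rat} treats rational forms and the obstruction for $d>1$. We solve the normal form problem under (S) in Sect.~\ref{sect:simple}. Section~\ref{sect:euclid} prepares a matrix version of the Euclidean algorithm, which is used in Sect.~\ref{sect:bal} to solve it under (B).

\section{From normal forms to canonical variables}\label{sect:normal}

Number the eigenvalues at each singularity. A matrix $A\in O_i$ has a flag $F=(F_j)$, where $F_j$ is the sum of the first $j$ eigenspaces. Let $\Fl_i$ be the variety of these flags. The matrices with flag $F$ are those with $(A-\xi_{i,j})F_j\subset F_{j-1}$ for all $j$. They form an affine space over $\fn(F)=\{N: NF_j\subset F_{j-1}\}$. Note that $n=\sum\dim\Fl_i-L^2+1$.

We shall use the following known results.
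\begin{itemize}
\item[(K)] Let $m_{i,1}\le m_{i,2}\le\cdots$ for each $i$. A general point of $\prod\Fl_i$ has stabilizer $\C^\times$ in $\GL_L$, unless $\bm$ is a proper multiple of a fundamental type with $n=1$ \cite{kac}.
\item[(C)] If $\M\neq\emptyset$, then $\bm$ is not such a proper multiple, the variety $\mathcal T$ of all tuples in $\prod O_i$ with sum zero is irreducible, and $\M$ is smooth of dimension $2n$ \cite{cb1,cb2}.
\item[(H)] For generic exponents, let $\mathcal R$ be the variety of classes of monodromy representations with local monodromies in $\exp(2\pi\sqrt{-1}\,O_i)$. If non-empty, it is smooth and connected of dimension $2n$ \cite{hlv}.
\item[(M)] Every local solution of (\ref{eq:schl}), whatever the value of $\sum A_i$, continues meromorphically to the universal cover of $\U$ \cite{mal}; see also \cite{miw}.
\end{itemize}

Let $\Fl^\circ\subset\prod\Fl_i$ be the open set of points with stabilizer $\C^\times$. There the sum map $\bigoplus\fn(F_i)\to\mathfrak{sl}_L$ is onto, because the annihilator of its image is the Lie algebra of the stabilizer. Hence the part $\mathcal T^\circ$ of $\mathcal T$ lying over $\Fl^\circ$ is an affine bundle over $\Fl^\circ$. In particular $\M\ne\emptyset$ for generic exponents.

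In the rest of this section $d=1$ and the exponents are generic. We shall make use of the freedom to shift the exponents by integers, that is, of Schlesinger transformations \cite{jm}. Write $\C^L=W\oplus T$ with $\dim W=w\ge0$ and $\dim T=t$. Since $d=1$, there are integers $\nu_{i,j}$ with $\sum m_{i,j}\nu_{i,j}=w$; we take $\nu=0$ if $w=0$. Let $O_i'$ be the class with eigenvalues $\xi_{i,j}+\nu_{i,j}$. Denote by $A_{TW}$ the block $W\to T$ of a matrix $A$, and define $\mathcal C\subset\prod O_i'\times\U$ by
\begin{equation}\label{eq:constraint}
\sum_iA_i=\begin{pmatrix}1&*\\0&0\end{pmatrix},\qquad \sum_iu_i(A_i)_{TW}=0.
\end{equation}
The group
\[
\mathcal G=\left\{g(z)=\begin{pmatrix}g_W&\varphi_0+\varphi_1z\\0&g_T\end{pmatrix}\right\},\qquad\dim\mathcal G=L^2,
\]
acts by $A_i\mapsto g(u_i)A_ig(u_i)^{-1}$. For fixed $u$ the action is Hamiltonian, and the fibre $\mathcal C_u$ is the zero set of the moment map
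\[
\mu(\varepsilon)=\sum_i\tr\bigl(\varepsilon(u_i)A_i\bigr)-\tr\varepsilon_W,\qquad\varepsilon\in\Lie\mathcal G.
\]

\begin{lemma}\label{lem:twist}
The flow {\rm(\ref{eq:schl})} preserves $\mathcal C$. For a point of $\mathcal C_u$, the system with coefficient $\sum A_i/(z-u_i)$ has monodromy in $\mathcal R$. Two points have the same monodromy if and only if they lie in one $\mathcal G$-orbit.
\end{lemma}

\begin{proof}
The sum $S=\sum A_i$ is constant along the flow, and $\partial_{u_j}\sum u_iA_i=A_j+[S,A_j]$. The $TW$-block of the latter vanishes by the form of $S$.

By (\ref{eq:constraint}), the substitution $\Phi={\rm diag}(z\cdot1_W,1_T)\Psi$ makes the system regular at $\infty$. Thus it is a logarithmic connection on $\mathcal E=\mathcal O(1)^w\oplus\mathcal O^t$ with poles only at the $u_i$. As the exponents are non-resonant, its monodromy lies in $\mathcal R$ and determines the connection up to isomorphism. Finally ${\rm Aut}\,\mathcal E=\mathcal G$, and a connection on $\mathcal E$ is determined by its residues since $\Hom(\mathcal E,\mathcal E(-2))=0$.
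\end{proof}

Call a flag {\it split} if each of its members contains $T$ or is contained in $T$. The variety $\mathcal F_i\subset\Fl_i$ of split flags is the product of a flag variety of $W$ and one of $T$. It is homogeneous under $G=\GL(W)\times\GL(T)$. For a split flag $F$ we have
\[
\fn(F)=\bigl(\fn(F)\cap\Lie G\bigr)\oplus\fb(F),\qquad\fb(F)=\fn(F)\cap\Hom(W,T).
\]
For $X\in\Hom(T,W)$ and split $F,F'$, the equality $(1+X)F=(1+X')F'$ holds if and only if $F=F'$ and $X-X'$ lies in the annihilator $\fb(F)^\perp\subset\Hom(T,W)$ for the trace pairing.

Let $\mathcal K_u$ be the variety of tuples $(F_i,B_i)$, with $F_i\in\mathcal F_i$ and $B_i\in\fb(F_i)$, such that the linear map
\begin{equation}\label{eq:two}
\bigoplus_i\fb(F_i)\to\Hom(W,T)^2,\qquad(\beta_i)\mapsto\Bigl(\sum\beta_i,\ \sum u_i\beta_i\Bigr)
\end{equation}
is onto and vanishes at $(B_i)$. It is a vector bundle over an open subset of $\prod\mathcal F_i$, of total dimension $\sum\dim\Fl_i-2wt=\dim G-1+n$. For $w=0$ it is simply $\prod\Fl_i$.

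\begin{dfn}
Fix flags $F_i^0\in\mathcal F_i$. A {\it normal form} over an affine open set $\Delta\subset\C^n$ consists of regular maps $h_i:\Delta\times\U\to G$ and $B_i:\Delta\times\U\to\Hom(W,T)$ with the following property. For every $u$, the points $(F_i,B_i)=(h_iF_i^0,B_i)$ lie in $\mathcal K_u$, and the resulting map $(G/\C^\times)\times\Delta\to\mathcal K_u$ is an open immersion.
\end{dfn}

We repeatedly use the fact that an injective morphism between smooth complex varieties of the same dimension is an open immersion.

\begin{prop}\label{prop:normal}
A normal form over $\Delta$ yields a rational canonical form whose Hamiltonians are regular on $\Delta\times\C^n\times\U$. For each $u$, monodromy embeds $\Delta\times\C^n$ as an open subset of $\mathcal R$. The system {\rm(\ref{eq:ham})} is completely integrable, and its solutions are meromorphic on the universal cover of $\U$.
\end{prop}

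\begin{proof}
{\it Step 1: the momenta.} Over $\Delta\times\U$ consider the subbundle of $\Hom(T,W)^k$ given by
\[
\mathcal N=\bigl\{(\varphi_0+\varphi_1u_i+X_i')_i:\ X_i'\in\fb(F_i)^\perp\bigr\}.
\]
It is the annihilator of the kernel of (\ref{eq:two}). The base is affine, so we may choose a complementary subbundle $\mathcal X$. Let $\mathcal Z$ be the affine bundle of tuples $(C_i,X_i)$ such that $(X_i)\in\mathcal X$, and $C_i\in O_i'$ has flag $F_i$ and $TW$-block $B_i$. Its fibres have dimension $\dim\mathcal K_u$. Put
\[
A_i=(1+X_i)C_i(1-X_i).
\]
Then $(A_i)_{TW}=B_i$. So the only conditions in (\ref{eq:constraint}) not yet satisfied are
\begin{equation}\label{eq:muG}
\mu(\varepsilon)=\sum_i\bigl\{\tr(C_i\varepsilon)-\tr(X_i[\varepsilon,B_i])\bigr\}-\tr\varepsilon_W=0,\qquad\varepsilon\in\Lie G.
\end{equation}
This holds automatically for scalar $\varepsilon$. Define functions $p_a$ and $R_j$ on $\mathcal Z$ by
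\begin{equation}\label{eq:theta}
\sum_i\bigl\{\tr(C_i\,dh_i\,h_i^{-1})-\tr(X_i\,dB_i)\bigr\}=\sum_ap_a\,dq_a+\sum_jR_j\,du_j.
\end{equation}

We claim that the affine map $(\mu,p)$ from a fibre of $\mathcal Z$ to $(\Lie G/\C)^*\times\C^n$ is bijective. The dimensions agree. Let $(N_i,X_i)$ be in the kernel of its linear part, where $N_i\in\fn(F_i)\cap\Lie G$. A tangent vector of $\mathcal K_u$ is a tuple $(\varepsilon_i,\delta B_i)$, with $\varepsilon_i\in\Lie G$ taken modulo the stabilizer of $F_i$. By (\ref{eq:muG}) and (\ref{eq:theta}), the covector
\[
(\varepsilon_i,\delta B_i)\mapsto\sum_i\bigl\{\tr(N_i\varepsilon_i)-\tr(X_i\,\delta B_i)\bigr\}
\]
vanishes along $G$ and along $\Delta$. Hence it is zero. Taking all $\varepsilon_i=0$ gives $(X_i)\in\mathcal N\cap\mathcal X=0$. The $\varepsilon_i$ can be prescribed arbitrarily, so $N_i=0$ as well. This proves the claim.

Consequently $(q,p,u)$ identifies $\Sigma=\{\mu=0\}\subset\mathcal Z$ with $\Delta\times\C^n\times\U$, and the $A_i$ define a map $\Sigma\to\mathcal C$.

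{\it Step 2: $\Sigma$ is a slice.} Suppose that $g=(1+\varphi(z))g_0$, with $g_0\in G$, carries the image of one point of $\Sigma_u$ to that of another. Comparing flags and $TW$-blocks, we find that $g_0$ carries $(F_i,B_i)$ to $(F_i',B_i')$. Thus $q=q'$ and $g_0$ is scalar. Next, $X_i'-X_i-\varphi(u_i)\in\fb(F_i)^\perp$. This gives $X'=X$ by the choice of $\mathcal X$, and then $\varphi=0$ because (\ref{eq:two}) is onto. So the two points coincide and $g$ is scalar.

As the stabilizers are scalar, $\mathcal C$ is smooth over $\U$ at these points, with fibres of dimension $2n+L^2-1$. Therefore $(\mathcal G/\C^\times)\times\Sigma\to\mathcal C$ is an open immersion. By Lemma~\ref{lem:twist}, the monodromy map $\Sigma_u\to\mathcal R$ is injective, and hence an open embedding.

{\it Step 3: the Hamiltonians.} If $A=g\Lambda g^{-1}$, where $\Lambda$ varies among the matrices with a fixed flag, the Kirillov--Kostant form is $d\tr(A\,dg\,g^{-1})$. Let $\omega$ be the sum of these forms on $\prod O_i'$, and put
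\[
\Omega=\omega-\sum_jdK_j\wedge du_j,\qquad K_j=\sum_{i\ne j}\frac{\tr(A_iA_j)}{u_j-u_i}.
\]
The usual Hamiltonian description of (\ref{eq:schl}) \cite{jmms} says that its vector fields $D_j$ satisfy $\Omega(D_j,v)=0$ whenever $du(v)=0$.

On $\Sigma$ we may take $g_i=(1+X_i)h_i$, and then
\[
\tr(A_i\,dg_i\,g_i^{-1})=\tr(C_i\,dh_i\,h_i^{-1})+\tr(B_i\,dX_i).
\]
The sum over $i$ differs from (\ref{eq:theta}) by $d\sum\tr(B_iX_i)$. Hence
\[
\Omega|_\Sigma=\sum_adp_a\wedge dq_a-\sum_jdH_j\wedge du_j,\qquad H_j=K_j-R_j.
\]
Along $\Sigma$ write $D_j=D_j'+D_j''$, with $D_j'$ tangent to $\Sigma$ and $D_j''$ tangent to the $\mathcal G$-orbit. For $v$ tangent to $\Sigma_u$ we have $\Omega(D_j'',v)=0$, since $\mu$ vanishes on $\Sigma_u$. So $\Omega(D_j',v)=0$, which means that $D_j'$ is the vector field (\ref{eq:ham}).

Both $D_j$ and $D_j''$ preserve the monodromy. Thus the level sets of the monodromy on $\Sigma$ are the integral manifolds of (\ref{eq:ham}). The coordinates $(q,p)$ extend to $\mathcal G$-invariant regular functions on the Zariski open set $\mathcal G\Sigma\subset\mathcal C$. So (M) shows that the solutions are meromorphic.

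{\it Step 4: return to the original exponents.} Each point of $\mathcal R$ is the monodromy of a unique logarithmic connection with exponents $\xi_{i,j}$, which locally depends holomorphically on the point. Its bundle has degree zero, and the points where it is non-trivial form an analytic subset. This subset is proper since $\M\ne\emptyset$, and therefore nowhere dense by (H). So it does not contain the image of $\Sigma_u$.

The exponents $\xi+\nu$ are changed to $\xi$ by finitely many elementary transformations along eigenspaces of residues, and these are algebraic in families. Hence the transformed bundle is trivial on a non-empty Zariski open subset of $\Sigma$. Trivializing it over the function field of $\Sigma$, we obtain rational matrices in $O_i$ with sum zero and unchanged monodromy. The induced map $\Sigma\dashrightarrow\M\times\U$ is generically injective, so it is birational by (C). It carries (\ref{eq:ham}) to (\ref{eq:schl}), since both are characterized by constant monodromy.
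\end{proof}

\begin{remark}\label{rem:w0}
If $w=0$, Step 4 changes nothing. The residues are then determined by the linear equations
\begin{equation}\label{eq:w0}
(A_i-\xi_{i,j})F_{i,j}\subset F_{i,j-1},\qquad\sum_iA_i=0,\qquad p_a=\sum_i\tr\Bigl(A_i\frac{\partial h_i}{\partial q_a}h_i^{-1}\Bigr).
\end{equation}
They are affine in $(p,\xi)$, so the $H_j$ have degree at most two in $p$.
\end{remark}

\section{Rational canonical forms}\label{sect:rat}

This section shows that divisibility is the only obstruction at the rational level. The existence part is a consequence of Schofield's theorem. The obstruction is the usual one for universal families; compare \cite{rs} for quiver moduli.

\begin{thm}\label{thm:rat}
{\rm(1)} If $d=1$ and the exponents are generic, there is a rational canonical form whose Hamiltonians are polynomials of degree at most two in $p$.

{\rm(2)} If $d>1$, then for any exponents with $\M\ne\emptyset$ there is no rational canonical form. Moreover, no Zariski open subset of $\M$ is isomorphic to $\C^{2n}$.
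\end{thm}

\begin{proof}
Order the multiplicities as in (K).

(1) Tuples of flags are representations of a star-shaped quiver, and by (K) their dimension vector is an indivisible Schur root. The moduli space for such a root is rational \cite{sch} and carries a universal family on an open subset \cite[Proposition 5.3]{king}. Trivializing this family over a small affine open set $\Delta\subset\C^n$ gives a normal form with $w=0$. Now apply Proposition~\ref{prop:normal} and Remark~\ref{rem:w0}.

(2) The irreducible tuples form a $\PGL_L$-torsor over $\M$. A rational canonical form, at a general $u$, gives a rational section of this torsor. So does an open subset isomorphic to $\C^{2n}$, whose Brauer group is zero. We show that no rational section exists.

By (K) and (C), $\mathcal T^\circ$ is dense in $\mathcal T$. A rational section gives an equivariant map to $\PGL_L$, and hence to $\mathbb P^{L-1}$, from a non-empty invariant open subset of $\mathcal T^\circ$. The pull-back of $\mathcal O(-1)$ is a $\GL_L$-equivariant line bundle on which the scalars act with weight one.

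On smooth varieties, equivariant line bundles extend from invariant open subsets and descend along affine bundles \cite{eg}. So our bundle extends to $\mathcal T^\circ$, descends to $\Fl^\circ$, and extends to $\prod\Fl_i$. There every equivariant line bundle is a product of powers of the bundles $\det F_{i,j}$, including $\det\C^L$. The scalars act on each of these with a weight divisible by $d$, which is a contradiction.
\end{proof}

\section{A residue with simple eigenvalues}\label{sect:simple}

By Proposition~\ref{prop:normal}, a polynomial form follows from a normal form over the whole of $\C^n$. Under (S) we obtain one by Gaussian elimination, which is also the basic tool of \cite{bab,bd}. The point here is that the elimination can be completed without imposing any condition on the remaining entries.

\begin{lemma}\label{lem:pivot}
Let a non-zero space with an ordered basis be given at each vertex of a quiver, and suppose that loops occur only at one-dimensional vertices. Let $P$ be the product of the upper triangular groups, acting on the space $R$ of representations. Assume that a general point has stabilizer $\C^\times$. Then there is an affine subspace $R_0\subset R$, obtained by setting some entries equal to $0$ and some equal to $1$, such that $(P/\C^\times)\times R_0\to R$ is an open immersion.
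\end{lemma}

\begin{proof}
We use induction on the total dimension. If no arrow joins distinct vertices, $P$ acts trivially. Then $P=\C^\times$ and we take $R_0=R$.

Otherwise choose an arrow $\alpha:J\to I$ between distinct vertices. Its entry in the last row and first column is multiplied by a non-trivial character of $P$. Where this entry is non-zero, $P$ brings it to $1$ and clears the rest of its row and column. Let $R'$ be the affine subspace of points in this form.

Write $J=\C e_{\rm first}\oplus J'$ and $I=I'\oplus\C e_{\rm last}$. An element of $P$ takes a point of $R'$ into $R'$ exactly when it preserves both decompositions and acts on the two lines by the same scalar. If $P'$ is the subgroup so defined, then $P\times^{P'}R'\to R$ is an open immersion.

The remaining entries of $R'$ form the representation space of a new quiver with triangular group $P'$. In this quiver $I$ and $J$ are replaced by $I'$, $J'$ and one one-dimensional vertex, zero spaces being omitted. New loops appear only at the new vertex. The general stabilizer is unchanged and the total dimension has dropped by one.
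\end{proof}

\begin{prop}\label{prop:simple}
Under {\rm(S)} there is a normal form over $\C^n$ with $w=0$. Every entry of the matrices $h_i$ is $0$, $1$, or one of the variables $q_a$.
\end{prop}

\begin{proof}
Order the multiplicities as in (K), and let $O_1$ have simple eigenvalues. Fix $F_1$ to be the standard complete flag. Its stabilizer is the upper triangular group $P_1$.

For $i\ge2$ let $F_i^0$ be the flag in $\Fl_i$ spanned by the last basis vectors. Let $P_i\supset P_1$ be the opposite parabolic subgroup, with unipotent radical $U_i$ and Levi projection $\ell_i$. The open cell $U_iF_i^0\simeq U_i$ is stable under $P_1$, which acts by $h\mapsto bh\,\ell_i(b)^{-1}$.

Cut $\{1,\dots,L\}$ at all block boundaries of $P_2,\dots,P_k$ into intervals $I_1<\dots<I_s$. Then $P_1=P\ltimes U$, where $P$ is the product of the triangular groups of the intervals and $U$ is block unipotent. For each $a<b$ choose an index $i=i(a,b)\ge2$ such that $I_a$ and $I_b$ lie in different blocks of $P_i$.

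For $v\in U$, the $(a,b)$-block of $vh_i\,\ell_i(v)^{-1}$ equals $v_{ab}$ plus a polynomial in $h_i$ and the blocks $v_{a'b'}$ with $b'-a'<b-a$. Solving for $v$ in order of increasing $b-a$, we obtain an isomorphism
\[
U\times R\simeq\prod_{i\ge2}U_i,\qquad R=\bigl\{(h_i):(h_{i(a,b)})_{ab}=0\ \text{for all }a<b\bigr\}.
\]
The group $P$ acts on $R$ by conjugation. Hence the remaining off-diagonal blocks form the representation space of a quiver without loops, whose vertices are the intervals. By (K) the general stabilizer is $\C^\times$, and Lemma~\ref{lem:pivot} finishes the proof.
\end{proof}

\begin{example}[The general Schlesinger system]
Let all residues have simple eigenvalues. Then the intervals are points, and we may take $i(a,b)=2$ throughout. The normal form is as follows. We have $h_1=h_2=1$, with $F_1^0$ and $F_2^0$ opposite. The matrices $h_3,\dots,h_k$ are upper unitriangular, and the first row of $h_3$ is $(1,\dots,1)$. The other $(k-2)L(L-1)/2-(L-1)=n$ entries above the diagonals are the $q_a$. The solution $A_i$ of (\ref{eq:w0}) is polynomial in $(q,p)$, and
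\[
H_j=\sum_{i\ne j}\frac{\tr(A_iA_j)}{u_j-u_i}.
\]
This answers the question raised in \cite{tsu}.
\end{example}

\section{A Euclidean algorithm for matrices}\label{sect:euclid}

Without a simple exponent, the gauge group has to be reduced in several stages. Let a group $G$ act on a variety $Y$, and let $Z$ be a vector space. A {\it $Z$-chart} of $Y$ consists of a homomorphism $\GL(Z)\to G$ and an equivariant polynomial map $\End(Z)^r\to Y$ such that
\[
G\times^{\GL(Z)}\End(Z)^r\to Y
\]
is an open immersion. The map may depend regularly on $u\in\U$, in which case the condition is required for every $u$.

Charts can be composed. If $Y'\to Y$ is equivariant, a $Z'$-chart of the $\GL(Z)$-variety $Y'\times_Y\End(Z)^r$ is a $Z'$-chart of $Y'$. When a space is written as a direct sum of copies of $Z$, we call the summands {\it blocks}.

The recursion in the next lemma is of the kind used for stable bundles on a cuspidal cubic \cite{bod}.

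\begin{lemma}\label{lem:euclid}
Let $0<c<\dim Z$. The $\GL(Z)$-variety $\End(Z)\times\Gr(c,Z)$ has a $Z'$-chart with $\dim Z'=\gcd(c,\dim Z)$ and $r\ge1$. In this chart $Z$ is a sum of $Z'$-blocks, and the subspace is a fixed sum of blocks.
\end{lemma}

\begin{proof}
Write $Z=K\oplus K'$ with $\dim K=c$, both summands being sums of $Z'$-blocks. Consider
\[
M=\begin{pmatrix}\alpha&C\\ \iota&\beta\end{pmatrix},\qquad\pi=\begin{pmatrix}f&\psi\\0&g\end{pmatrix}.
\]
Three of the four block equations in $\pi M=M'\pi$ read
\begin{equation}\label{eq:three}
g\iota=\iota'f,\qquad f\alpha+\psi\iota=\alpha'f,\qquad g\beta=\iota'\psi+\beta'g.
\end{equation}
We construct a $\GL(Z')$-equivariant affine family $\tau(\zeta)=(\iota,\alpha,\beta)$, $\zeta\in\End(Z')$, with the following property.
\begin{itemize}
\item[$(*)$] In every solution of (\ref{eq:three}) for $\tau(\zeta)$ and $\tau(\zeta')$, we have $\psi=0$, and $f$ and $g$ act on all blocks by one map $\gamma\in\End(Z')$ with $\gamma\zeta=\zeta'\gamma$.
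\end{itemize}
We use induction on $\dim K+\dim K'$, keeping the gcd equal to $\dim Z'$. If $K'=0$, take $\alpha=\zeta$. The substitution $(\iota,\alpha,\beta)\mapsto({}^t\iota,{}^t\beta,{}^t\alpha)$ exchanges the roles of $K$ and $K'$, and transposes (\ref{eq:three}) into equations of the same form. So we may suppose $0<\dim K\le\dim K'$.

Write $K'=K\oplus K_1$, take the family $(\iota_1,\alpha_1,\beta_1)$ for $(K,K_1)$, and put
\[
\iota=\begin{pmatrix}1\\0\end{pmatrix},\qquad\alpha=\alpha_1,\qquad\beta=\begin{pmatrix}0&0\\ \iota_1&\beta_1\end{pmatrix}.
\]
The first equation in (\ref{eq:three}) gives $g=\left(\begin{smallmatrix}f&\psi_1\\0&g_1\end{smallmatrix}\right)$. The third then gives
\[
\psi=(\psi_1\iota_1,\ \psi_1\beta_1),\qquad g_1\iota_1=\iota_1'f,\qquad g_1\beta_1=\iota_1'\psi_1+\beta_1'g_1.
\]
The second becomes $f\alpha_1+\psi_1\iota_1=\alpha_1'f$. So $(f,g_1,\psi_1)$ solves (\ref{eq:three}) for the smaller family, and $(*)$ follows.

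Now let $C\in\Hom(K',K)$ be arbitrary, and let $P$ be the stabilizer of $K$. By $(*)$, the map
\[
P\times^{\GL(Z')}\bigl(\End(Z')\times\Hom(K',K)\bigr)\to\End(Z)
\]
is injective. Both sides have dimension $(\dim Z)^2$, so it is an open immersion. Inducing from $P$ to $\GL(Z)$ gives the chart.
\end{proof}

\begin{lemma}\label{lem:grass}
Assume $r\ge1$ or $\dim Z=1$. Let $E$ be an ordered sum of $Z$-blocks, and let $\Gr$ be the variety of its subspaces of codimension $\rho$. Then $\End(Z)^r\times\Gr$ has a $Z'$-chart, again with $r'\ge1$ or $\dim Z'=1$, with the following properties.
\begin{enumerate}
\item Each $Z$-block is a sum of $Z'$-blocks.
\item For an order of the $Z'$-blocks refining the given order, $E=E'\oplus E''$, where $E'$ is the sum of the first few blocks and $E''$ is the sum of the others.
\item The subspace is the graph of a map $Y:E''\to E'$ depending linearly and equivariantly on the coordinates.
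\end{enumerate}
\end{lemma}

\begin{proof}
Write $\rho=j\dim Z+c$ with $0\le c<\dim Z$. If $c=0$, take $Z'=Z$ and all graphs.

Otherwise write $E=E_1\oplus Z\oplus E_2$, where $E_1$ consists of the first $j$ blocks. The subspaces $N$ with $N\cap E_1=0$ and $N+E_1+Z=E$ form an invariant open set. For such $N$, the intersection $N\cap(E_1\oplus Z)$ projects isomorphically onto a subspace $K\subset Z$ of codimension $c$.

Apply Lemma~\ref{lem:euclid} to $K$ and the first of the $r$ matrices. This fixes a decomposition $Z=K\oplus K'$. The subspaces $N$ giving this $K$ are the graphs of the maps $K\oplus E_2\to E_1\oplus K'$ whose component $K\to K'$ is zero. These maps, like the other $r-1$ matrices, are tuples of elements of $\End(Z')$. Put $E'=E_1\oplus K'$ and $E''=K\oplus E_2$.
\end{proof}

The matrix $\left(\begin{smallmatrix}1&Y\\0&1\end{smallmatrix}\right)$ identifies the subspace with $E''$ and its quotient with $E'$. So the lemma can be applied again to either of them. In this way any flag can be added to a chart, together with a polynomial frame.

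\section{Polynomial Hamiltonian structure}\label{sect:bal}

We now assume (B) and $d=1$, and take $w=\lfloor L/2\rfloor$ and $t=L-w$. The idea is to extract from the blocks $B_i$ a pair of maps $W\to T$, and to remove the gauge freedom with that pair.

\begin{prop}\label{prop:bal}
Under these assumptions there is a normal form over $\C^n$.
\end{prop}

\begin{proof}
Number the eigenvalues so that the flags in $\Fl_i$ have a member of codimension $\rho_i\le w$. For a split flag this member is $N_i\oplus T$, where $N_i\subset W$ has codimension $\rho_i$. Moreover
\begin{equation}\label{eq:sub}
\Hom(W/N_i,T)\subset\fb(F_i).
\end{equation}
Consider the equivariant map from $\mathcal K_u$ to $\Hom(W,T)^2\times\prod\mathcal F_i$ given by the flags and the pair
\[
a=\sum_iu_i^2B_i,\qquad b=\sum_iu_i^3B_i.
\]
We build a chart of the target and then lift it.

{\it Step 1: the pair $(a,b)$.} If $L$ is even, take $Z=W=T$, $a=1$ and $b\in\End(Z)$. This is a $Z$-chart of $\Hom(W,T)^2$ with $r=1$.

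If $L$ is odd, identify $W$ and $T$ with the polynomials of degree $<w$ and $\le w$. Let $a$ be the inclusion and $b$ multiplication by the variable. This Kronecker pair has stabilizer $\C^\times$, and $\dim G-1=2wt$, so its orbit is open. It is a chart with $Z=\C$ and $r=0$.

{\it Step 2: the subspaces $N_j$.} We add $N_1,\dots,N_k$ in turn. At the same time we construct matrices $g_j(z)\in\End(W)[z]$, equivariant and regular on the product of the current chart with $\U$. We also attach an integer $\delta$ to each column, constant on blocks. These data will satisfy:
\begin{itemize}
\item[(i)] $g_j(z)W[z]=\{f\in W[z]:f(u_i)\in N_i\ \text{for }i\le j\}$, and $\det g_j=\prod_{i\le j}(z-u_i)^{\rho_i}$;
\item[(ii)] each column of $g_j$ has degree at most its $\delta$;
\item[(iii)] the numbers $\delta$ differ by at most one, and their sum is $\rho_1+\dots+\rho_j$.
\end{itemize}
Start with $g_0=1$ and $\delta=0$. Given $g_{j-1}$, order the blocks of $W$ by non-decreasing $\delta$. By (i), $g_{j-1}(u_j)$ has a regular inverse. Apply Lemma~\ref{lem:grass} to the subspace $g_{j-1}(u_j)^{-1}N_j$. It becomes the graph of $Y_j:E''\to E'$, where $W=E'\oplus E''$ and $\dim E'=\rho_j$. Put
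\[
g_j(z)=g_{j-1}(z)\begin{pmatrix}z-u_j&Y_j\\0&1\end{pmatrix},
\]
and raise $\delta$ by one on $E'$.

For $f=g_{j-1}\tilde f$, the condition $f(u_j)\in N_j$ reads $(1,-Y_j)\tilde f(u_j)=0$. This proves (i). Properties (ii) and (iii) persist because $E'$ consists of columns with the smallest $\delta$.

{\it Step 3: the other members of the flags.} Add these by Lemma~\ref{lem:grass}. This gives regular frames $h_i$. At the end the dimension of every member of every flag is a multiple of $\dim Z$. Since $d=1$, we have $Z=\C$. So we have a map from an affine space $\C^{n'}$ such that
\[
(G/\C^\times)\times\C^{n'}\to\Hom(W,T)^2\times\prod\mathcal F_i
\]
is an open immersion for every $u$.

{\it Step 4: the blocks $B_i$.} The rows $\ell_{j,1},\dots,\ell_{j,\rho_j}$ of $(1,-Y_j)g_{j-1}(u_j)^{-1}$ form a regular basis of $(W/N_j)^*$. By (B) we may select the first $4w$ pairs $(j,s)$ in lexicographic order.

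Impose on $f\in W[z]$ the $4w$ selected conditions $\ell_{j,s}(f(u_j))=0$. If the last index $j$ is used only in part, the computation of Step 2 applies with $E'$ replaced by its initial columns. Thus the solutions form a module $g(z)W[z]$ with $\deg\det g=4w$. By (ii) and (iii), all columns of $g$ have degree at most four. Hence the coefficient of $z^4$ in $g$ is invertible, and there is no non-zero solution of degree at most three.

It follows that the selected functionals form a basis of the dual of the space of $W$-valued polynomials of degree at most three. This holds at every point of $\C^{n'}\times\U$. Equivalently, the map
\begin{equation}\label{eq:four}
\bigoplus_i\fb(F_i)\to\Hom(W,T)^4,\qquad(B_i)\mapsto\Bigl(\sum_iu_i^mB_i\Bigr)_{m=0,1,2,3}
\end{equation}
restricts to an isomorphism on the sum of the selected spaces $T\otimes\ell_{j,s}\subset\fb(F_j)$; see (\ref{eq:sub}). In particular (\ref{eq:two}) is onto.

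The frame $h_i$ trivializes a complement of $\Hom(W/N_i,T)$ in $\fb(F_i)$. So $\bigoplus\fb(F_i)$ has a regular basis extending one of the selected spaces. Set (\ref{eq:four}) equal to $(0,0,a,b)$. This determines the selected components as regular functions of the chart, of $u$, and of the other components, which remain free. Let $q$ consist of these free components and the coordinates of $\C^{n'}$. The preimage in $\mathcal K_u$ of the open set of Step 3 is then the product of $G/\C^\times$ with the affine space of the $q$'s. By the dimension of $\mathcal K_u$, this affine space is $\C^n$.
\end{proof}

\begin{example}
For $L=2$ the varieties $\mathcal F_i$ are points and the $B_i$ are scalars. The polynomial $\prod_j(z-u_j)\sum_iB_i/(z-u_i)$ is monic of degree $k-3$, and its coefficients are affine functions of $q$. Its zeros are the apparent singularities of the Garnier system. The use of $\mathcal O(1)\oplus\mathcal O$ in rank two is well known; see \cite{ls}.
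\end{example}

Combining Propositions~\ref{prop:normal}, \ref{prop:simple} and \ref{prop:bal} with Theorem~\ref{thm:rat}, we obtain our main result.

\begin{thm}\label{thm:main}
Let $\bm$ be a fundamental spectral type satisfying {\rm(S)} or {\rm(B)}.

{\rm(1)} If $d=1$ and the exponents are generic, the Schlesinger system has a polynomial form
\[
H_1,\dots,H_k\in\C\bigl[u_i,(u_i-u_j)^{-1}\bigr][q_1,\dots,q_n,p_1,\dots,p_n].
\]
The system {\rm(\ref{eq:ham})} is completely integrable, and all its solutions are meromorphic on the universal cover of $\U$. For each $u$, monodromy embeds the whole phase space $\C^{2n}$ as an open subset of $\mathcal R$.

{\rm(2)} If $d>1$, there is no polynomial form for any exponents.
\end{thm}

\begin{cor}
Theorem~\ref{thm:main} applies to a fundamental type in each of the following cases:
\begin{enumerate}
\item every residue has exactly two eigenvalues;
\item at six or more singularities, no multiplicity exceeds $2L/3$;
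\item $k\ge2L$.
\end{enumerate}
In particular, for each rank $L$ it applies to all but finitely many fundamental types.
\end{cor}

\begin{proof}
In the first case $\rho_i=L-\max_jm_{i,j}$, so $\sum\rho_i\ge2L$ because $\bm$ is fundamental. If no multiplicity at $u_i$ exceeds $2L/3$, some sum of them lies in $[L/3,2L/3]$. That sum or its complement shows $\rho_i\ge L/3$, which settles the second case. The third follows from $\rho_i\ge1$. Finally, there are only finitely many types of rank $L$ with $k<2L$.
\end{proof}

\end{document}
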